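\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem*{Outline}{Outline}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathfrak{H}}

\begin{document}
\title[An Elementary Proof of Congruence Rigidity]{An Elementary Proof of Congruence Rigidity for Fuchsian Groups}
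\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kucharczyk's rigidity theorem: if two semi-arithmetic Fuchsian lattices virtually admit modular embeddings, then every isomorphism between them which preserves congruence subgroups is a conjugation. Strong approximation and the theory of the groups $\PSL(2,q)$ are replaced by the iteration of one word map. Without modular embeddings we obtain rigidity up to Galois conjugation, which answers a question of Kucharczyk.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\noindent By Mostow's Rigidity Theorem \cite{Mostow}, a closed hyperbolic manifold of dimension at least three is determined by its fundamental group. Hyperbolic surfaces have moduli, so the same cannot be said of lattices in $\PSL(2,\R)$. Kucharczyk \cite{Ku} discovered that rigidity returns for a large class of these lattices if one remembers, besides the abstract group, which of its subgroups are congruence subgroups.

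Congruence subgroups make sense in the \emph{semi-arithmetic} lattices of Schmutz Schaller and Wolfart \cite{SW}, those whose squared traces are all totally real algebraic integers. A finite index subgroup of such a lattice acts through its Galois conjugates on a power $\HH^r$ of the upper half-plane, and a \emph{modular embedding} is an equivariant holomorphic embedding $\HH\to\HH^r$. Arithmetic groups have modular embeddings, and so do all triangle groups \cite{CW}. Precise definitions are given in sections \ref{SecCongruence} and \ref{SecModular}.

\begin{ThmA}[Kucharczyk]
Let $f\colon\Gamma_1\to\Gamma_2$ be an abstract isomorphism between semi-arithmetic lattices in $\PSL(2,\R)$, each of which virtually admits a modular embedding. Suppose that a finite index subgroup of $\Gamma_1$ is a congruence subgroup exactly when its image in $\Gamma_2$ is one.

Then for some $a\in\PGL(2,\R)$ we have $f(\gamma)=a\gamma a^{-1}$ for all $\gamma\in\Gamma_1$, and so $\Gamma_2=a\Gamma_1a^{-1}$.
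\end{ThmA}

The proof in \cite{Ku} has three stages. The squared traces of $\gamma$ and $f(\gamma)$ are shown to be Galois conjugate; the Schwarz Lemma makes them equal; and equal traces give a conjugation. Most of the work lies in the first stage, which classifies the congruence quotients of type $\PSL(2,q)$. It uses Zariski density in a restriction of scalars, Nori's strong approximation theorem \cite{Nori}, strong approximation for quaternion algebras, the local structure of maximal orders, and the simplicity and the automorphism groups of the $\PSL(2,q)$. Earlier, Khare and Prasad \cite[section 6]{KP} had compared traces modulo infinitely many primes, by an argument they attribute to Serre, to treat endomorphisms of finite index subgroups of $\SL(2,\Z)$ which are assumed to descend modulo those primes. Kwon's recent analogue for $\SL(2,\F_q[t])$ \cite{Kwon} also works with the quotients of prime level.

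We keep Kucharczyk's three stages, but need none of the tools just listed. In particular we never determine a congruence quotient. The first stage takes the following form.

\begin{ThmB}
Let $f\colon\Gamma_1\to\Gamma_2$ be an isomorphism of semi-arithmetic lattices under which preimages of congruence subgroups are congruence subgroups. Then $\Gamma_1$ has a finite index subgroup $G$ such that, whenever $\gamma\in G$ and $f(\gamma)$ is hyperbolic, the numbers $\tr^2\gamma$ and $\tr^2f(\gamma)$ are Galois conjugate over $\Q$.
\end{ThmB}

Here is the idea. If the integer polynomial $P=\sum c_it^i$ annihilates the operator $Y\mapsto\gamma Y\gamma^{-1}$ on matrices, then the map
$$y\longmapsto\prod_i\gamma^iy^{c_i}\gamma^{-i}$$
sends elements of level $N$ to elements of level $N^2$. It is given by a group word, so $f$ carries it over to $\Gamma_2$. If the squared traces were not conjugate, its iterates would drive a suitable element to arbitrarily high $p$-power level in $\Gamma_1$ while leaving its $p$-power level in $\Gamma_2$ unchanged. This contradicts the hypothesis on $f$.

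The iteration is a finite substitute for a familiar argument: a continuous homomorphism of $p$-adic Lie groups has a differential, which intertwines the adjoint actions. To our knowledge it has not been used for this problem before. The auxiliary results in sections \ref{SecLattices} to \ref{SecModular} are known or routine. We prove them so that the whole argument is visible. Apart from the basic facts on Fuchsian groups and their quaternion algebras, the proof of Theorem A then relies only on Sylow's theorem, the Skolem--Noether Theorem and the Schwarz--Pick Lemma.

\begin{Outline}
Section \ref{SecLattices} recalls why traces determine a lattice, and section \ref{SecFinite} contains the one fact we need about finite groups. Congruence subgroups and the word maps are introduced in section \ref{SecCongruence}, modular embeddings in section \ref{SecModular}. Both theorems are proved in section \ref{SecRigidity}. Section \ref{SecExample} writes out the word in an example, and section \ref{SecRemarks} answers the question of \cite[Remark 10.1]{Ku} about lattices without modular embeddings.
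\end{Outline}

\section{Lattices in $\PSL(2,\R)$ and their Characters}\label{SecLattices}

\noindent We write $\tilde\Gamma$ for the preimage in $\SL(2,\R)$ of a subgroup $\Gamma\subset\PSL(2,\R)$. The squared trace $\tr^2\gamma$ does not depend on the choice of a lift of $\gamma$. It is greater than $4$ exactly for hyperbolic elements and less than $4$ exactly for elliptic ones.

We use the following standard properties of a lattice $\Gamma$, see \cite{Beardon,MR}. It is finitely generated and has a torsion-free subgroup of finite index. Its elliptic elements have finite order. It contains two hyperbolic elements $u,v$ with no common fixed point in $\mathbb{P}^1(\R)$.

\begin{Lemma}\label{LemLattice}
Let $\Gamma\subset\PSL(2,\R)$ be a lattice.
\begin{enumerate}
\item[(i)] $\tilde\Gamma$ spans $\Mat(2,\R)$ over $\R$.
\item[(ii)] The centraliser of $\Gamma$ in $\PGL(2,\R)$ is trivial.
\item[(iii)] Every hyperbolic $g\in\Gamma$ has a conjugate in $\Gamma$ which does not commute with $g$.
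\end{enumerate}
\end{Lemma}
\begin{proof}
Take $u$ diagonal. The span of $\tilde\Gamma$ is then an algebra containing all diagonal matrices and a lift of $v$, whose off-diagonal entries are both nonzero. This gives (i). Anything commuting with a hyperbolic element fixes its attracting and its repelling point. So an element of the centraliser fixes four points, whence (ii). Finally, one of $u,v$ moves the axis of $g$, and conjugating $g$ by it gives (iii).
\end{proof}

The next lemma is a version of the classical fact that an absolutely irreducible representation is determined by its character; compare \cite[Proposition 1.5.2]{CS} and \cite[Theorem 6.1]{Ku}.

\begin{Lemma}\label{LemCharacter}
Let $\varphi_1,\varphi_2\colon\Gamma\to\PGL(2,\R)$ be homomorphisms, and let $\Delta\subseteq\Gamma$ be a normal subgroup such that $\varphi_2(\Delta)$ is a lattice in $\PSL(2,\R)$. Suppose that the $\varphi_j|_\Delta$ lift to homomorphisms $\varrho_j\colon\Delta\to\SL(2,\R)$ with $\tr\varrho_1=\tr\varrho_2$. Then $\varphi_1$ and $\varphi_2$ are conjugate under $\PGL(2,\R)$.
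\end{Lemma}
\begin{proof}
Extend the $\varrho_j$ to algebra homomorphisms $\R[\Delta]\to\Mat(2,\R)$. By Lemma \ref{LemLattice}(i), $\varrho_2$ is surjective. If $\varrho_1(x)=0$, then $\tr(\varrho_2(x)\varrho_2(y))=\tr\varrho_1(xy)=0$ for all $y\in\R[\Delta]$, so $\varrho_2(x)=0$. Counting dimensions, we see that $\varrho_1$ is also surjective and has the same kernel as $\varrho_2$. Hence the two differ by an automorphism of the $\R$-algebra $\Mat(2,\R)$, which is inner by the Skolem--Noether Theorem.

After a conjugation we thus have $\varphi_1=\varphi_2$ on $\Delta$. As $\Delta$ is normal, $\varphi_2(\gamma)^{-1}\varphi_1(\gamma)$ then centralises $\varphi_2(\Delta)$ for every $\gamma\in\Gamma$, and is trivial by Lemma \ref{LemLattice}(ii).
\end{proof}

\section{The Finite Groups $\GL(n,\Z/m\Z)$}\label{SecFinite}

\noindent The following classical observation will let us concentrate on a single prime.

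\begin{Lemma}\label{LemFinite}
Let $p>n$ be a prime not dividing $m$. If a $p$-group is a quotient of a subgroup of $\GL(n,\Z/m\Z)$, then it is abelian.
\end{Lemma}
\begin{proof}
A Sylow $p$-subgroup of a finite group maps onto every quotient which is a $p$-group. So it is enough to show that each $p$-subgroup $S\subseteq\GL(n,\Z/m\Z)$ is abelian. The reduction map from $\GL(n,\Z/m\Z)$ to $\prod_{\ell\mid m}\GL(n,\F_\ell)$, where $\ell$ runs over primes, has a kernel of order dividing $m^{n^2}$. It is therefore injective on $S$, and we may assume that $S\subseteq\GL(n,\F_\ell)$ with $\ell\neq p$.

If the nilpotent group $S$ is not abelian, it has a central element $z=xyx^{-1}y^{-1}\neq1$ with $x,y\in S$. Since $z$ has $p$-power order, it is diagonalisable over $\overline{\F}_\ell$ and has an eigenvalue $\zeta$ of order at least $p$. The eigenspace $V$ of $\zeta$ is stable under $x$ and $y$, so $\zeta^{\dim V}=\det(z|_V)=1$. This is impossible because $0<\dim V\le n<p$.
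\end{proof}

\section{Congruence Subgroups and Word Maps}\label{SecCongruence}

\noindent Let $\Gamma$ be a semi-arithmetic lattice. The squares in $\Gamma$ generate a normal subgroup $\Gamma^{(2)}$ of finite index, whose traces generate a totally real number field $k\subset\R$. The lifts of the elements of $\Gamma^{(2)}$ span a quaternion algebra $B\subset\Mat(2,\R)$ over $k$, and they lie in an $\mathfrak{o}_k$-order $\OO$ of $B$. Neither $k$ nor $B$ changes if $\Gamma$ is replaced by a finite index subgroup. For these facts, which underlie the definition of congruence subgroups, see \cite[chapter 3]{MR} and \cite{SW}.

As an abelian group $\OO$ is free of finite rank, and its elements have trace and determinant in $\mathfrak{o}_k\subset\OO$. For integers $N\ge1$ we have the groups
$$\OO^1=\OO\cap\SL(2,\R),\qquad\OO^1(N)=\OO^1\cap(1+N\OO).$$

\begin{Definition}
Let $\Gamma(N)$ consist of those elements of $\Gamma$ which have a lift in $\OO^1(N)$. A subgroup of $\Gamma$ is a \emph{congruence subgroup} if it contains $\Gamma(N)$ for some $N$.
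\end{Definition}

Each $\Gamma(N)$ has finite index, since $\OO/N\OO$ is finite. Any two orders in $B$ are commensurable, and every nonzero ideal of $\mathfrak{o}_k$ contains a positive integer. So we get the same congruence subgroups as in \cite{Ku}, where maximal orders and arbitrary ideals are used.

Passing to level $3$ removes all ambiguities of sign. First, $-1\notin\OO^1(3)$, so each element of $\Gamma(3)$ has exactly one lift in $\OO^1(3)$, and this lift is multiplicative. Second, the traces of these lifts are congruent to $2$ modulo $3$, and in the ring of all algebraic integers
\begin{equation}\label{EqSign}
b\equiv c\equiv2\bmod3\quad\text{and}\quad b^2=c^2\qquad\text{imply}\qquad b=c,
\end{equation}
because $b+c\equiv1\bmod3$ cannot vanish.

For $g\in\OO^1$ let $\Ad g$ be the operator $Y\mapsto gYg^{-1}$ on $\Mat(2,\R)$. It preserves $\OO$. Put
$$Q_g(t)=\prod_b\bigl(t^2-(b-2)t+1\bigr)\in\Z[t],$$
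where $b$ runs over the Galois conjugates of the algebraic integer $\tr^2g$.

\begin{Lemma}\label{LemAnnihilate}
The polynomial $(t-1)Q_g(t)$ annihilates $\Ad g$.
\end{Lemma}
\begin{proof}
On scalars $\Ad g$ is the identity. If $g$ has eigenvalues $\lambda^{\pm1}$, then on matrices of trace zero $\Ad g$ has eigenvalues $1,\lambda^2,\lambda^{-2}$. Its characteristic polynomial there is $(t-1)(t^2-(\tr^2g-2)t+1)$, which divides $(t-1)Q_g(t)$.
\end{proof}

For $P=c_0+c_1t+\cdots+c_dt^d\in\Z[t]$ and elements $g,y$ of any group, define
$$w_P(g,y)=y^{c_0}\cdot(gy^{c_1}g^{-1})\cdots(g^dy^{c_d}g^{-d}).$$

\begin{Lemma}\label{LemWord}
Let $g,y\in\OO^1$ and $Y\in\OO$. If $y\equiv1+NY\bmod N^2\OO$, then
$$w_P(g,y)\equiv1+N\cdot P(\Ad g)Y\mod N^2\OO.$$
\end{Lemma}
\begin{proof}
Modulo $N^2\OO$ we have $(1+NY)(1+NY')\equiv1+N(Y+Y')$ for all $Y,Y'\in\OO$. Hence $g^iy^{c_i}g^{-i}\equiv1+Nc_i(\Ad g)^iY$, and multiplying these congruences gives the claim.
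\end{proof}

\section{Modular Embeddings and the Schwarz Lemma}\label{SecModular}

\noindent Keep $\Gamma$, $k$ and $B$ as above. For an embedding $\sigma\colon k\to\R$, the algebra $B\otimes_{k,\sigma}\R$ is isomorphic either to Hamilton's quaternions or to $\Mat(2,\R)$. In the second case we call $\sigma$ \emph{split}, and an isomorphism gives a ring homomorphism $\alpha_\sigma\colon B\to\Mat(2,\R)$ with $\tr\alpha_\sigma(g)=\sigma(\tr g)$ and $\det\alpha_\sigma(g)=\sigma(\det g)$. Let $r$ be the number of split embeddings.

\begin{Definition}\label{DefModular}
$\Gamma$ \emph{virtually admits a modular embedding} if, for some finite index subgroup $\Delta\subseteq\Gamma^{(2)}$ and some choice of the $\alpha_\sigma$, there is a holomorphic embedding $(F_\sigma)_\sigma\colon\HH\to\HH^r$ with
$$F_\sigma(g\tau)=\alpha_\sigma(g)F_\sigma(\tau)\qquad(g\in\tilde\Delta,\ \tau\in\HH,\ \sigma\text{ split}).$$
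\end{Definition}

We need only a weak form of an inequality due to Schmutz Schaller and Wolfart \cite[Corollary 5]{SW}.

\begin{Lemma}\label{LemSchwarz}
With $\Delta$ as in Definition \ref{DefModular}, we have $\sigma(\tr^2g)\le\max(4,\tr^2g)$ for all $g\in\tilde\Delta$ and all $\sigma\colon k\to\R$.
\end{Lemma}
\begin{proof}
Hamilton quaternions of norm one have trace in $[-2,2]$, so we may assume that $\sigma$ is split. Let $d$ be the hyperbolic distance. The translation length $\ell(h)=\inf_\tau d(\tau,h\tau)$ of any $h\in\SL(2,\R)$ satisfies $4\cosh^2(\ell(h)/2)=\max(4,\tr^2h)$. By the Schwarz--Pick Lemma,
$$\ell(\alpha_\sigma(g))\le d\bigl(F_\sigma(\tau),F_\sigma(g\tau)\bigr)\le d(\tau,g\tau)$$
for every $\tau\in\HH$. Hence $\ell(\alpha_\sigma(g))\le\ell(g)$.
\end{proof}

\section{Congruence Rigidity}\label{SecRigidity}

\noindent Let $f\colon\Gamma_1\to\Gamma_2$ be as in Theorem B, and let $k_j$, $B_j$, $\OO_j$ belong to $\Gamma_j$. Put
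$$G=\Gamma_1(3)\cap f^{-1}(\Gamma_2(3)).$$
For $\gamma\in G$ let $\varrho_1(\gamma)\in\OO_1^1(3)$ be the lift of $\gamma$, and let $\varrho_2(\gamma)\in\OO_2^1(3)$ be the lift of $f(\gamma)$. Both $\varrho_j$ are injective homomorphisms, and the groups $G_j(N)=\varrho_j^{-1}(\OO_j^1(N))$ are normal of finite index in $G$. By hypothesis $f^{-1}(\Gamma_2(3N))$ contains some $\Gamma_1(M)$. Therefore
\begin{equation}\label{EqContinuity}
\text{for every $N$ there is an $M$ with }G_1(M)\subseteq G_2(N).
\end{equation}

\begin{proof}[Proof of Theorem B]
Let $\gamma\in G$ be such that $g=\varrho_2(\gamma)$ is hyperbolic, and suppose that $\tr^2g$ is not conjugate to $\tr^2\gamma$. Put
$$P=(t-1)Q_{\varrho_1(\gamma)},\qquad Q=Q_g.$$
At a root of $P$, the quantity $t+t^{-1}+2$ is either $4$ or a conjugate of $\tr^2\gamma$. At a root of $Q$ it is a conjugate of $\tr^2g\neq4$. So $P$ and $Q$ are coprime in $\Q[t]$.

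\smallskip
\emph{Step 1: choice of a prime.} By Lemma \ref{LemLattice}(iii), applied to $f(G)$, there is a conjugate $\gamma'$ of $\gamma$ in $G$ such that $g'=\varrho_2(\gamma')$ does not commute with $g$. A nonscalar $2\times2$ matrix has commutative centraliser, so only scalars commute with both $g$ and $g'$. Hence
$$L\colon\OO_2\to\OO_2\oplus\OO_2\oplus\OO_2,\qquad X\mapsto\bigl((\Ad g-1)X,\ (\Ad g'-1)X,\ \tr X\bigr)$$
is an injective homomorphism between free abelian groups of finite rank. Let $n$ be the rank of $\OO_1$ over $\Z$. We fix a prime $p>n$ so large that $L$ is still injective modulo $p$, and $P$ and $Q$ are still coprime modulo $p$.

\smallskip
\emph{Step 2: choice of an element.} The group $H=G_1(p)\cap G_2(p)$ is a lattice, so it is not abelian. The groups $G_2(p^s)$ have trivial intersection, so for some $s$ the quotient $H/(H\cap G_2(p^s))$ is not abelian either. This quotient is a $p$-group, since it embeds in the multiplicative group $1+p\OO_2/p^s\OO_2$. By (\ref{EqContinuity}) there are $e\ge0$ and $m$ prime to $p$ with
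$$G_1(p^em)\subseteq G_2(p^s).$$
Now $H/(H\cap G_1(m))$ acts faithfully on $\OO_1/m\OO_1\simeq(\Z/m\Z)^n$ by left multiplication. By Lemma \ref{LemFinite} it cannot map onto $H/(H\cap G_2(p^s))$. So there is an $x\in H\cap G_1(m)$ which does not lie in $G_2(p^s)$. It satisfies
$$x\in G_1(pm),\qquad\varrho_2(x)=1+p^\nu X\quad\text{with }1\le\nu<s\text{ and }X\in\OO_2\smallsetminus p\OO_2.$$

\smallskip
\emph{Step 3: iteration.} Define elements of $G$ by $x_0=x$ and $x_{i+1}=w_P(\gamma,x_i)$. We apply Lemma \ref{LemWord} in each of the two orders.

In $\OO_1$ we have $P(\Ad\varrho_1(\gamma))=0$ by Lemma \ref{LemAnnihilate}, so $x_i\in G_1(N)$ implies $x_{i+1}\in G_1(N^2)$. Therefore
$$x_e\in G_1\bigl((pm)^{2^e}\bigr)\subseteq G_1(p^em)\subseteq G_2(p^s).$$
In $\OO_2$, taking $N=p^\nu$ each time, we get
$$\varrho_2(x_e)\equiv1+p^\nu P(\Ad g)^eX\mod p^{2\nu}\OO_2.$$
Both $s$ and $2\nu$ exceed $\nu$, so $P(\Ad g)^eX\in p\OO_2$.

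The class of $(\Ad g-1)X$ in $\OO_2/p\OO_2$ is thus killed by $P(\Ad g)^e$. By Lemma \ref{LemAnnihilate} it is also killed by $Q(\Ad g)$. Since $P^e$ and $Q$ are coprime modulo $p$, it follows that $(\Ad g-1)X\in p\OO_2$.

The conjugate $\gamma'$ has the same polynomials $P$ and $Q$ as $\gamma$. Repeating this step with $\gamma'$ and the same $x$ therefore gives $(\Ad g'-1)X\in p\OO_2$. Finally $\det(1+p^\nu X)=1$ means that $\tr X=-p^\nu\det X\in p\OO_2$. So $L(X)$ vanishes modulo $p$ while $X$ does not, contrary to the choice of $p$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Choose a torsion-free finite index subgroup $\Delta\subseteq G$, normal in $\Gamma_1$, so small that Lemma \ref{LemSchwarz} applies to both $\Delta$ and $f(\Delta)$. Let $\gamma\in\Delta$. It is not elliptic, so $\tr^2\gamma\ge4$. If $f(\gamma)$ is hyperbolic, then Theorem B and Lemma \ref{LemSchwarz} give
$$\tr^2f(\gamma)=\sigma(\tr^2\gamma)\le\tr^2\gamma$$
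for some $\sigma\colon k_1\to\R$. Otherwise $\tr^2f(\gamma)\le4\le\tr^2\gamma$.

The same reasoning applies to $f^{-1}$, for which $f(G)$ plays the part of $G$. So $\tr^2f(\gamma)=\tr^2\gamma$ for all $\gamma\in\Delta$, and (\ref{EqSign}) yields $\tr\varrho_1=\tr\varrho_2$ on $\Delta$. Now apply Lemma \ref{LemCharacter}, with $\varphi_1$ the inclusion of $\Gamma_1$ and $\varphi_2=f$.
\end{proof}

\section{An Example}\label{SecExample}

\noindent To illustrate Step 3 we take the two isomorphic arithmetic groups of signature $(1;2)$ compared in \cite[section 9]{Ku}. For both of them $k=\Q$. The squares of their first generators correspond under the isomorphism, and have lifts $g_1\in\OO_1^1$ and $g_2\in\OO_2^1$ of traces $3$ and $6$. Thus
$$P=(t-1)(t^2-7t+1)=t^3-8t^2+8t-1,\qquad Q=t^2-34t+1,$$
and the word is
$$w_P(g,y)=y^{-1}\cdot gy^8g^{-1}\cdot g^2y^{-8}g^{-2}\cdot g^3yg^{-3}.$$
For $g=g_1$ it maps $\OO_1^1(N)$ into $\OO_1^1(N^2)$ for every $N$. On the other hand $P\equiv27t(t-1)\bmod Q$, while $Q(0)=1$ and $Q(1)=-32$. So $P$ and $Q$ are coprime modulo every prime $p\ge5$. Let $y=1+p^\nu X\in\OO_2^1$, where $\nu\ge1$ and $X\in\OO_2$ does not commute with $g_2$ modulo $p$. Then no iterate of $w_P(g_2,\cdot\,)$ moves $y$ into $\OO_2^1(p^{\nu+1})$.

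\section{Concluding Remarks}\label{SecRemarks}

\noindent Without modular embeddings Theorem A fails, because a Galois conjugate of a semi-arithmetic lattice can again be a lattice. Kucharczyk asks in \cite[Remark 10.1]{Ku} whether this is the only way in which it fails. Theorem B shows that it is.

To state this, note that each element of $\Gamma_1$ normalises $B_1$. By the Skolem--Noether Theorem it is represented by an element of $B_1^\times$, unique up to $k_1^\times$. So for every split $\sigma\colon k_1\to\R$ the map $\alpha_\sigma$ induces a homomorphism $i_\sigma\colon\Gamma_1\to\PGL(2,\R)$, the \emph{Galois conjugation} by $\sigma$.

\begin{Proposition}
Let $f$ be as in Theorem B. Then there are a split embedding $\sigma\colon k_1\to\R$ and an $a\in\PGL(2,\R)$ with $f(\gamma)=a\,i_\sigma(\gamma)\,a^{-1}$ for all $\gamma\in\Gamma_1$.
\end{Proposition}
\begin{proof}
For each $\sigma\colon k_1\to\R$, an isomorphism $B_1\otimes_{k_1,\sigma}\C\simeq\Mat(2,\C)$ turns $\varrho_1$ into a representation $\varrho_1^\sigma\colon G\to\SL(2,\C)$ with character $\sigma\circ\tr\varrho_1$. Together with $\varrho_2$ these give a homomorphism $(\varrho_2,(\varrho_1^\sigma)_\sigma)$ from $G$ to a power of $\SL(2,\C)$, whose coordinates we call $(y,(x_\sigma)_\sigma)$.

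Choose a torsion-free finite index subgroup $\Delta\subseteq G$, normal in $\Gamma_1$, whose image has connected, and hence irreducible, Zariski closure $Z$. By Theorem B and (\ref{EqSign}), the regular function
$$(\tr y-2)\prod_\sigma(\tr y-\tr x_\sigma)$$
vanishes on the image of $\Delta$. So one of its factors vanishes on all of $Z$. Since $f(\Delta)$ contains hyperbolic elements, this is neither the first factor nor one with nonsplit $\sigma$. Thus $\tr\varrho_2=\tr(\alpha_\sigma\circ\varrho_1)$ on $\Delta$ for some split $\sigma$, and Lemma \ref{LemCharacter} applies to $\varphi_1=i_\sigma$ and $\varphi_2=f$.
\end{proof}

\begin{Remark}
The longer route of \cite{Ku} gives information beyond Theorem A which ours does not. It describes the congruence quotients of type $\PSL(2,q)$ \cite[Theorem B]{Ku}. It also works with subgroups of prime level for infinitely many primes, see \cite[section 9]{Ku}. Our argument instead uses, for each $\gamma$, one subgroup $G_2(p^s)$ whose level is a power of a single large prime.
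\end{Remark}

\end{document}
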